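\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\lam}{\lambda}
\newcommand{\kd}{\kappa_{\mathrm d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Sparse determining modes for 3D NSE]{Sparse determining modes for the\\ 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an increasing sequence of finite sets of Fourier modes that does not depend on the viscosity, the force or the solution. Leray-Hopf solutions of the 3D Navier-Stokes equations are determined by the member of this sequence that their current dissipation rate selects. The average number of modes used is $O(\kd^3\log \kd)$, where $\kd=(\varepsilon/\nu^3)^{1/4}$ is the classical Kolmogorov wavenumber. This is the Landau-Lifshitz count up to a logarithm, and it requires no hypothesis on regularity or intermittency. The power of $\kd$ is optimal, and the logarithm disappears if trigonometric polynomials may replace single modes. For all time-independent forces with Grashof number at most $G$, a fixed set of $O(G^{3/2}\log G)$ modes and one convex functional form a determining system.

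\bigskip

CLASSIFICATION CODE: 35Q30, 37L30, 76F02.
\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier-Stokes equations (NSE)
\begin{equation}\label{nse}
\left\{
\begin{array}{l}
u_t+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\\
\nabla\cdot u=0
\end{array}
\right.
\end{equation}
on $\T^3=(\R/2\pi\Z)^3$. The velocity $u$ and the force $f$ are divergence free with zero mean, and norms are taken with respect to the normalized Lebesgue measure.

Foias and Prodi \cite{FP} discovered that finitely many Fourier modes decide the long-time behavior of a two-dimensional flow. Their number was estimated in \cite{FMTT,JT}; see \cite{FMRT} for an account. In three dimensions there is a prediction for this number. Following Kolmogorov \cite{K41}, Landau and Lifshitz \cite{LL} argued that a flow has about $\kd^3$ degrees of freedom, where
\begin{equation}\label{kd}
\kd:=\Big(\frac{\varepsilon}{\nu^3}\Big)^{1/4},\qquad \varepsilon:=\nu\av{\|\nabla u\|_2^2},
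\end{equation}
and $\av{\cdot}$ is a time average. Constantin, Foias, Manley and Temam \cite{CFMT} justified a bound of this form for regular solutions, with $\varepsilon$ computed from the spatial maximum of $|\nabla u|$ in place of its mean square. Regularity is a serious restriction: finite-time blow-up with a smooth time-dependent force has recently been reported (see \cite{LR}).

Cheskidov, Dai and Kavlie \cite{CDK} removed this restriction by letting the set of modes vary in time. They attached to each weak solution a wavenumber $\Lambda(t)\lesssim 1+\|\nabla u(t)\|_2^2/\nu^2$ and proved that the modes in the ball $|k|\lesssim\Lambda(t)$ are determining. Cheskidov and Dai \cite{CD} and Cheskidov and Peng \cite{CP} refined the definition. They bounded $\av{\Lambda}$, up to logarithms, by $(\varepsilon/\nu^3)^{1/(d+1)}$, where $d\in[0,3]$ is the intermittency dimension of the solution. Two things separate these results from the prediction. The exponent $1/4$ in \eqref{kd} is reached only when $d=3$, which is not known a priori. Moreover, the ball contains $\Lambda^3$ modes, and the general bound $\|\nabla u\|_2^6/\nu^6$ for this number is not known to be integrable in time.

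Here we close both gaps by changing the shape of the set of modes. An intermittent flow is active at small scales only on a small part of the torus, and a function concentrated on a small set is detected by a few of its Fourier coefficients. We therefore keep all the modes below the Kolmogorov wavenumber and only a thin selection of those above it.

Let $\lam_q=2^q$. In Section~\ref{sec:modes} we construct sets $K_0\subset K_1\subset\dots\subset\Z^3$, once and for all, with
\[
\{0<|k|\le 2\lam_Q\}\subset K_Q\subset\{0<|k|\le 2\lam_Q^7\},\qquad N_Q:=|K_Q|\lesssim (Q+1)\lam_Q^3 .
\]
Let $P_Q$ be the projection onto the modes in $K_Q$. We call $(P_Q)$ the \emph{Fourier family}. We also construct a \emph{polynomial family}, in which $P_Q$ projects each component orthogonally onto a space of trigonometric polynomials of dimension $N_Q\lesssim\lam_Q^3$. Unless stated otherwise, the results hold for both families. For a solution $u$ set
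\begin{equation}\label{Qu}
Q_u(t):=\min\{q\ge0:\ \nu\lam_q^2\ge C_0\|\nabla u(t)\|_2\},
\end{equation}
where $C_0\ge1$ is an absolute constant fixed in Section~\ref{sec:pf}. This index is finite for almost every $t$, and $\lam_{Q_u(t)}$ is essentially Kolmogorov's wavenumber at the instant $t$.

Our main result is the following.

\begin{Theorem}\label{thm1}
Let $u,v$ be Leray-Hopf solutions on $[0,\infty)$ with forces $f_1,f_2\in L^\infty(0,\infty;H^{-1})$, and let $Q(t)\ge\max\{Q_u(t),Q_v(t)\}$ be finite almost everywhere. Suppose that, as $t\to\infty$ outside a null set,
\[
\|P_{Q(t)}(u(t)-v(t))\|_{H^2}\to0,\qquad \|f_1(t)-f_2(t)\|_{2}\to0.
\]
Then $\lim_{t\to\infty}\|u(t)-v(t)\|_2=0$.
\end{Theorem}

\begin{Theorem}\label{thm2}
Let $u,v$ be complete bounded Leray-Hopf solutions with the same force, and let $Q(t)$ be as above. If $P_{Q(t)}u(t)=P_{Q(t)}v(t)$ for almost every $t<0$, then $u(t)=v(t)$ for all $t\le0$.
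\end{Theorem}

The solution enters the choice of modes only through the number $\|\nabla u(t)\|_2$. The count obeys the Landau-Lifshitz law.

\begin{Theorem}\label{thm3}
For every Leray-Hopf solution and every averaging interval,
\[
\av{N_{Q_u}}\lesssim(1+\kd)^3\log(2+\kd),
\]
with $\kd$ given by \eqref{kd}. For the polynomial family, $\av{N_{Q_u}}\lesssim(1+\kd)^3$.
\end{Theorem}

Pointwise in time, and up to the logarithm, the general bound on the number of modes drops from $(\|\nabla u\|_2/\nu)^6$ to $(\|\nabla u\|_2/\nu)^{3/2}$. If the enstrophy is bounded on the attractor, as in \cite{CFMT}, one can take $Q$ constant in Theorem~\ref{thm2}. This gives a fixed set of modes whose size is governed by the spatial mean of the dissipation.

We next turn to a time-independent force, with Grashof number $\|f\|_{H^{-1}}/\nu^2$. Here the time dependence of $Q$ can be traded for a single nonlinear measurement, still with no regularity assumption. Let $H$ be the space of real, divergence-free, zero-mean fields in $L^2$.

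\begin{Theorem}\label{thm4}
There is a convex functional $F:H\to\R$, weakly continuous on bounded sets, with the following property. Let $G>0$, and let $Q\ge0$ be the least integer with $\lam_Q^2\ge C_0G$. Let $u,v$ be Leray-Hopf solutions with a time-independent force $f\in H$ of Grashof number at most $G$.
\begin{enumerate}
\item[(i)] If $P_Qu=P_Qv$ and $F(u)=F(v)$ on an open time interval, then $u=v$ on that interval.
\item[(ii)] If $P_Q(u(t)-v(t))\to0$ and $F(u(t))-F(v(t))\to0$ as $t\to\infty$, then $u(t)-v(t)\to0$ weakly in $L^2$, and $\int_t^{t+1}\|u-v\|_2^2\,d\tau\to0$.
\end{enumerate}
\end{Theorem}

So the 3D NSE possess a finite determining system that depends only on $G$. For large $G$ it has $O(G^{3/2}\log G)$ elements with the Fourier family and $O(G^{3/2})$ with the polynomial family. Since $\kd\le G^{1/2}$ for long-time averages, this is again the Landau-Lifshitz count. No choice of Fourier modes that ignores the shape of the force gives a smaller power, in Theorem~\ref{thm3} or in Theorem~\ref{thm4}:

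\begin{Theorem}\label{thm5}
There are absolute constants $c,G_0>0$ such that the following holds for all $\nu>0$ and $G\ge G_0$. Let $K\subset\Z^3$ have at most $cG^{3/2}$ elements, and let $\Phi:H\to\R$ be continuous. Then there are a smooth time-independent force of Grashof number at most $G$ and two steady solutions $u\ne v$ with $\widehat u=\widehat v$ on $K$ and $\Phi(u)=\Phi(v)$.
\end{Theorem}

We do not decide whether a fixed finite set of Fourier modes alone is determining for every time-independent force. The functional $F$ is an encoding device, and we claim no quantitative stability for it. We also do not know whether the logarithm is needed for the Fourier family.

The proofs draw on several earlier ideas. The time-dependent set of modes comes from \cite{CDK}. Recovery of concentrated functions from few Fourier coefficients is the principle of compressed sensing \cite{CRT,Do}, used at several scales at once in \cite{AHPR}. The precise inputs are theorems of Kashin \cite{Ka}, Garnaev and Gluskin \cite{GG}, and Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann \cite{GMPT}. They compare $L^2$ with $L^1$, so we replace the energy estimate for $u-v$ by an $L^1$ estimate of its dyadic blocks. That estimate is related to Constantin's $L^1$ bound for the vorticity \cite{Co} and uses the commutator of DiPerna and Lions \cite{DL}.

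Kalantarov, Kostianko and Zelik \cite{KKZ} showed, for systems with a finite-dimensional attractor, that the number of nonlinear determining functionals is governed by the set of equilibria. Theorem~\ref{thm4} carries this principle over to a setting where finite dimensionality is unavailable, by a lemma in the spirit of the Bebutov-Kakutani theorem \cite{Kak}. Theorem~\ref{thm5} uses the continued fractions of Meshalkin and Sinai \cite{MS}, with a count of modes as in \cite{Liu,IKZ}.

Sections~\ref{sec:pre} and \ref{sec:modes} contain the preliminaries and the construction of $P_Q$. Theorems~\ref{thm1} and \ref{thm2} are proved in Section~\ref{sec:pf}, and the remaining three theorems in Sections~\ref{sec:count}, \ref{sec:steady} and \ref{sec:opt}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and $A\sim B$ if also $B\lesssim A$. The $L^r$ norm is $\|\cdot\|_r$, so that $\|\cdot\|_1\le\|\cdot\|_2$. The $L^2$ inner product is $(\cdot,\cdot)$, and $\|u\|_{H^s}^2=\sum_{k\ne0}|k|^{2s}|\widehat u(k)|^2$. The Leray projector is $\PP$. Throughout,
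\[
\sigma:=1/8 .
\]

\subsection{Leray-Hopf solutions}
A Leray-Hopf solution is a weakly continuous $H$-valued function $u\in L^2_{\rm loc}(H^1)$ that solves \eqref{nse} in the sense of distributions and satisfies
\begin{equation}\label{ei}
\tfrac12\|u(t)\|_2^2+\nu\int_{t_0}^t\|\nabla u\|_2^2\,d\tau\le\tfrac12\|u(t_0)\|_2^2+\int_{t_0}^t(f,u)\,d\tau
\end{equation}
for almost every $t_0$ and all $t\ge t_0$. It is complete and bounded if it is defined on $\R$ and bounded in $H$. The Fourier coefficients of $u$ are locally absolutely continuous in time. For $f\in L^\infty(0,\infty;H^{-1})$, inequality \eqref{ei} gives
\begin{equation}\label{apriori}
\sup_{t\ge1}\Big(\|u(t)\|_2^2+\int_t^{t+1}\|\nabla u\|_2^2\,d\tau\Big)<\infty .
\end{equation}
In Section~\ref{sec:steady} we use two classical facts about a time-independent force $f\in H$.
\begin{enumerate}
\item[(L1)] On an open set of times of full measure, a Leray-Hopf solution is an analytic function of $t$ with values in $H\cap H^2$ \cite{FT,Te}.
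\item[(L2)] If $t_j\to\infty$, a subsequence of $u(\cdot+t_j)$ converges weakly in $L^2$, locally uniformly in time, to a complete bounded Leray-Hopf solution \cite{CF,FMRT}.
\end{enumerate}

\subsection{Littlewood-Paley decomposition}
Fix a smooth radial nonincreasing function $\chi$ equal to $1$ for $|\xi|\le3/4$ and to $0$ for $|\xi|\ge1$. Put $\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$. Let $\Delta_q$ be the multiplier with symbol $\varphi(k/\lam_q)$, and write $w_q=\Delta_qw$. For zero-mean $w$ we have $w=\sum_{q\ge0}w_q$.

Each component of $w_q$ lies in the space $V_q$ of real trigonometric polynomials with spectrum in $\{\lam_q/2\le|k|\le2\lam_q\}$. Note that $\dim V_q\le125\lam_q^3$. We will use $\|w_q\|_2\le4\lam_q^{-2}\|w\|_{H^2}$ and Bernstein's inequalities
\begin{equation}\label{bern}
\|\phi\|_2\lesssim\lam_q^{3/2}\|\phi\|_1,\qquad\|\Delta\phi\|_1\lesssim\lam_q^2\|\phi\|_1,\qquad\phi\in V_q .
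\end{equation}

\begin{Lemma}\label{l:ker}
Let $q\ge0$, $s\ge0$ and $T=e^{s\Delta}\Delta_q$. Then for $h\in L^1$ and $z,w\in H\cap H^1$,
\begin{gather*}
\|Th\|_1+\|T\PP h\|_1\lesssim e^{-s\lam_q^2/8}\|h\|_1,\qquad \|Th\|_1\lesssim e^{-s\lam_q^2/8}\|h_q\|_1,\\
\|z\cdot\nabla Tw-T(z\cdot\nabla w)\|_1\lesssim e^{-s\lam_q^2/8}\|\nabla z\|_2\|w\|_2 .
\end{gather*}
\end{Lemma}

\begin{proof}
Let $m$ be smooth and supported in $\{1/2\le|\xi|\le3\}$. The multiplier $m(\xi/\lam_q)e^{-s|\xi|^2}$ is a convolution over $\R^3$ with a kernel $\mathcal K$ satisfying
\[
\int_{\R^3}\big(|\mathcal K(y)|+|y||\nabla\mathcal K(y)|\big)\,dy\le C_me^{-s\lam_q^2/8}.
\]
Indeed, scaling reduces this to $\lam_q=1$, where every derivative of the symbol is $O(e^{-s/8})$. The first line of the lemma follows by taking for $m$ the function $\varphi$, the product of $\varphi$ with the symbol of $\PP$, and a cutoff equal to $1$ on the support of $\varphi$.

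For the second line take $m=\varphi$. Since $\nabla\cdot z=0$, the commutator equals
\[
\int_{\R^3}\nabla\mathcal K(y)\cdot\big(z(x)-z(x-y)\big)\,w(x-y)\,dy .
\]
Now apply the Cauchy-Schwarz inequality in $x$ and $\|z-z(\cdot-y)\|_2\le|y|\|\nabla z\|_2$.
\end{proof}

\subsection{Subspaces on which the $L^1$ and $L^2$ norms are close}
We quote two results.

\begin{Theorem}[\cite{Ka,GG}]\label{t:GG}
For integers $1\le n<m$ there is a subspace of $\R^m$ of codimension at most $n$ on which
\[
|x|_{\ell^2}\lesssim\sqrt{n^{-1}\log(em/n)}\;|x|_{\ell^1}.
\]
\end{Theorem}

\begin{Theorem}[\cite{GMPT}]\label{t:GMPT}
Let $\phi_1,\dots,\phi_m$ be orthonormal functions on a probability space with $\|\phi_j\|_\infty\le\sqrt2$, and let $1<n<m$. One can discard at most $n$ of them so that every $\phi$ in the span of the others satisfies
\[
\|\phi\|_2\lesssim\mu\log^{5/2}(e+\mu)\,\|\phi\|_1,\qquad\mu=\sqrt{(m/n)\log n}.
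\]
\end{Theorem}

\section{Construction of the determining modes}\label{sec:modes}

\begin{Lemma}\label{l:shell}
For $q>Q\ge0$ there are subspaces $E_{q,Q}\subset V_q$, trivial for $q\ge7Q$, such that
\begin{equation}\label{shell}
\|\phi\|_2\lesssim(\lam_q/\lam_Q)^{2-\sigma}\|\phi\|_1\qquad\text{for all }\phi\in V_q,\ \phi\perp E_{q,Q}.
\end{equation}
They can be chosen in either of two ways.
\begin{enumerate}
\item[(a)] Each $E_{q,Q}$ is spanned by pairs $\cos(k\cdot x),\sin(k\cdot x)$, and
\[
\textstyle\sum_{q>Q}\dim E_{q,Q}\lesssim(Q+1)\lam_Q^3 .
\]
\item[(b)] $\sum_{q>Q}\dim E_{q,Q}\lesssim\lam_Q^3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\rho=\lam_q/\lam_Q$, and note that $7/4<2-\sigma$. If $q\ge7Q$, then $\lam_q^{3/2}\le\rho^{7/4}$, so \eqref{bern} gives \eqref{shell} with $E_{q,Q}=\{0\}$. Suppose now that $Q<q<7Q$, and put
\[
n_q:=\lam_q^3\rho^{-7/2}=\lam_Q^3\rho^{-1/2}\ge1 .
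\]
For fixed $Q$ these numbers form a geometric sequence with sum $\lesssim\lam_Q^3$.

(a) Let $m=\dim V_q$ and $n=\lceil(Q+1)n_q\rceil\ge2$. If $n\ge m$, take $E_{q,Q}=V_q$. Otherwise apply Theorem~\ref{t:GMPT} to the basis $\sqrt2\cos(k\cdot x)$, $\sqrt2\sin(k\cdot x)$ of $V_q$. Let $E_{q,Q}$ be spanned by the pairs from which at least one function was discarded, so that $\dim E_{q,Q}\le2n$. Since $\log n\le\log m\lesssim Q$, we have $\mu^2\lesssim\lam_q^3/n_q=\rho^{7/2}$. Hence $\mu\log^{5/2}(e+\mu)\lesssim\rho^{2-\sigma}$.

(b) Let $x_1,\dots,x_m$ be the uniform grid on $\T^3$ with $5\lam_q$ points in each direction. For $\phi\in V_q$,
\[
\frac1m\sum_j|\phi(x_j)|^2=\|\phi\|_2^2,\qquad\frac1m\sum_j|\phi(x_j)|\lesssim\|\phi\|_1 .
\]
The equality holds because $\phi^2$ has degree at most $4\lam_q$ in each variable. The inequality follows by writing $\phi$ as its convolution with a Schwartz kernel at scale $\lam_q^{-1}$.

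Take $n=\lceil n_q\rceil<m$, and consider those $\phi\in V_q$ whose vector of grid values lies in the subspace of Theorem~\ref{t:GG}. Let $E_{q,Q}$ be their orthogonal complement in $V_q$. Its dimension is at most $n$, and for $\phi\in V_q$ orthogonal to it,
\[
\|\phi\|_2\lesssim\sqrt{(m/n)\log(em/n)}\,\|\phi\|_1\lesssim\rho^{2-\sigma}\|\phi\|_1,
\]
because $m/n\le125\rho^{7/2}$.
\end{proof}

Define the increasing spaces
\[
\mathcal E_Q:=\sum_{q\le Q}V_q+\sum_{R\le Q}\ \sum_{q>R}\Delta_qE_{q,R},\qquad N_Q:=\dim\mathcal E_Q,
\]
and let $P_Q$ be the $L^2$-orthogonal projection onto $\mathcal E_Q$, applied to each component. With choice (a), $\mathcal E_Q$ consists of the real polynomials with spectrum in a symmetric set $K_Q$. This is the Fourier family. Choice (b) gives the polynomial family. Summation over $R$ yields the bounds on $N_Q$ stated in the introduction.

\begin{Lemma}\label{l:null}
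Let $w\in H$ and $\|P_Qw\|_{H^2}\le\delta$. Then
\begin{align}
\|w_q\|_2&\le4\delta\lam_q^{-2},&&q\le Q,\label{low}\\
\|w_q\|_2&\lesssim(\lam_q/\lam_Q)^{2-\sigma}\big(\|w_q\|_1+\delta\lam_q^{-2}\big),&&q>Q.\label{high}
\end{align}
\end{Lemma}

\begin{proof}
Write $w_q=\Delta_qP_Qw+\phi$ with $\phi=\Delta_q(w-P_Qw)$. The first term has $L^1$ and $L^2$ norms at most $4\delta\lam_q^{-2}$. If $q\le Q$, then $V_q\subset\mathcal E_Q$, so $\phi=0$. If $q>Q$, then $\Delta_qE_{q,Q}\subset\mathcal E_Q$ and $\Delta_q$ is self-adjoint. So each component of $\phi$ is orthogonal to $E_{q,Q}$, and \eqref{shell} applies.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:pf}

Let $w=u-v$, $z=(u+v)/2$ and $g=f_1-f_2$. We work on time intervals where $g$ is bounded in $L^2$. The fields $z\cdot\nabla w$ and $w\cdot\nabla z$ have the same divergence and zero mean, so $I-\PP$ takes the same value on both. The equation for $w$ can therefore be written as
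\begin{equation}\label{weq}
w_t+z\cdot\nabla w-\nu\Delta w=(I-2\PP)(w\cdot\nabla z)+g .
\end{equation}

We measure $w_q$ in $L^1$. To recover the effect of viscosity in that space, we integrate along the heat flow and set
\[
X_q(t):=\lam_q^2\int_0^\infty\|e^{s\Delta}w_q(t)\|_1\,ds .
\]

\begin{Lemma}\label{l:X}
There is an absolute constant $C_1$ with $C_1^{-1}\|w_q\|_1\le X_q\le C_1\|w_q\|_1$. The function $X_q$ is locally absolutely continuous, and for almost every $t$,
\begin{equation}\label{Xq}
X_q'+\nu\lam_q^2\|w_q\|_1\le C_1\big(\|\nabla z\|_2\|w\|_2+\|g\|_1\big).
\end{equation}
\end{Lemma}

\begin{proof}
The upper bound for $X_q$ follows from Lemma~\ref{l:ker}. The lower bound follows from \eqref{bern} and $w_q=-\Delta\int_0^\infty e^{s\Delta}w_q\,ds$. Thus $X_q$ is a norm of the finite-dimensional, locally absolutely continuous function $w_q(t)$, and so is itself locally absolutely continuous.

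Let $T=e^{s\Delta}\Delta_q$ and $W(t,s)=Tw(t)$. Since $\Delta W=\partial_sW$, equation \eqref{weq} gives
\[
\partial_tW+z\cdot\nabla W=\nu\,\partial_sW+\mathcal R,
\]
where
\[
\mathcal R=z\cdot\nabla Tw-T(z\cdot\nabla w)+T(I-2\PP)(w\cdot\nabla z)+Tg .
\]
By Lemma~\ref{l:ker} and the Cauchy-Schwarz inequality,
\begin{equation}\label{R}
\|\mathcal R\|_1\lesssim e^{-s\lam_q^2/8}\big(\|\nabla z\|_2\|w\|_2+\|g\|_1\big).
\end{equation}

For $\eta>0$ let $\beta_\eta(W)=\sqrt{|W|^2+\eta^2}-\eta$. Then $0\le\beta_\eta(W)\le|W|$ and $|\nabla\beta_\eta|\le1$. Multiply the equation for $W$ by $(\nabla\beta_\eta)(W)$ and integrate in $x$. The transport term vanishes because $\nabla\cdot z=0$, which leaves
\[
\partial_t\int_{\T^3}\beta_\eta(W)\le\nu\,\partial_s\int_{\T^3}\beta_\eta(W)+\|\mathcal R\|_1 .
\]
Integrate over $s\in(0,\infty)$ and $t\in(t_1,t_2)$, multiply by $\lam_q^2$, and let $\eta\to0$. We obtain
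\[
X_q(t_2)-X_q(t_1)+\nu\lam_q^2\int_{t_1}^{t_2}\|w_q\|_1\,dt\le\lam_q^2\int_{t_1}^{t_2}\!\int_0^\infty\|\mathcal R\|_1\,ds\,dt .
\]
Together with \eqref{R} this proves \eqref{Xq}.
\end{proof}

\begin{Proposition}\label{p:main}
There are absolute constants $C_0\ge1$ and $c>0$ with the following property. Let $\delta\ge0$, and suppose that for almost every $\tau\in(t_0,t)$,
\[
\max\{Q_u(\tau),Q_v(\tau)\}\le Q(\tau)<\infty,\qquad\|P_{Q(\tau)}w(\tau)\|_{H^2}\le\delta .
\]
Then
\[
\|w(t)\|_{H^{-2}}\lesssim e^{-c\nu(t-t_0)}\|w(t_0)\|_2+\delta+\int_{t_0}^te^{-c\nu(t-\tau)}\big(\delta\|\nabla z\|_2+\|g\|_1\big)\,d\tau .
\]
\end{Proposition}

\begin{proof}
Let $\theta_q=4C_1\delta\lam_q^{-2}$ and $J(\tau)=\{q:X_q(\tau)>\theta_q\}$. Define
\[
Y=\sum_{q\ge0}\lam_q^{-\sigma}(X_q-\theta_q)_+,\qquad Z=\sum_{q\in J}\lam_q^{2-\sigma}\|w_q\|_1 .
\]
Since $X_q\lesssim\|w\|_2$, the function $Y$ is continuous and $Y\lesssim\|w\|_2$. Also $Y\le C_1Z$.

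By \eqref{low}, $J(\tau)\subset\{q>Q(\tau)\}$ for almost every $\tau$. The derivative of $(X_q-\theta_q)_+$ equals $X_q'$ when $q\in J$ and vanishes otherwise, almost everywhere. Multiply \eqref{Xq} by $\lam_q^{-\sigma}\mathbf 1_{q\in J}$, integrate in time, and sum over $q$. For $t_0\le t_1\le t_2\le t$ this gives
\begin{equation}\label{YZ}
Y(t_2)-Y(t_1)+\nu\int_{t_1}^{t_2}Z\,d\tau\le C\int_{t_1}^{t_2}\Big(\lam_Q^{-\sigma}\|\nabla z\|_2\|w\|_2+\|g\|_1\Big)\,d\tau .
\end{equation}
The right side is finite, so $Z$ is integrable.

Next we bound $\|w\|_2$ by $Z$. For $q\notin J$ we have $\|w_q\|_1\lesssim\delta\lam_q^{-2}$. Hence Lemma~\ref{l:null} gives
\[
\|w\|_2\le\sum_q\|w_q\|_2\lesssim\delta+\lam_Q^{\sigma-2}\sum_{q>Q}\lam_q^{2-\sigma}\big(\|w_q\|_1+\delta\lam_q^{-2}\big)\lesssim\delta+\lam_Q^{\sigma-2}Z .
\]
So the integrand on the right of \eqref{YZ}, including the factor $C$, is at most
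\[
C_2\big(\lam_Q^{-2}\|\nabla z\|_2\,Z+\delta\|\nabla z\|_2+\|g\|_1\big)
\]
with an absolute constant $C_2\ge1$. Choose $C_0=2C_2$. By \eqref{Qu}, $C_2\lam_Q^{-2}\|\nabla z\|_2\le\nu/2$, and the first term is absorbed on the left of \eqref{YZ}. Therefore
\[
Y'+\frac{\nu}{2C_1}Y\le C_2\big(\delta\|\nabla z\|_2+\|g\|_1\big)
\]
in the sense of distributions. Finally, by \eqref{bern},
\[
\|w\|_{H^{-2}}\lesssim\sum_q\lam_q^{-1/2}\|w_q\|_1\lesssim Y+\delta,
\]
and Gr\"onwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Proposition~\ref{p:main} with $\delta=0$ and $g=0$, and let $t_0\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Given $\delta>0$, for almost all large $t$ we have $\|P_{Q(t)}w\|_{H^2}\le\delta$ and $\|g\|_1\le\delta$. Proposition~\ref{p:main} and \eqref{apriori} bound $\limsup_{t\to\infty}\|w(t)\|_{H^{-2}}$ by a multiple of $\delta$, with a factor independent of $\delta$. Thus
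\begin{equation}\label{weakconv}
\lim_{t\to\infty}\|w(t)\|_{H^{-2}}=0 .
\end{equation}

It remains to pass to the $L^2$ norm. Let $h$ be the right side of \eqref{Xq}. By \eqref{apriori}, $h$ is bounded in $L^2(t-1,t)$ uniformly for large $t$. Lemma~\ref{l:X} and the Cauchy-Schwarz inequality give
\[
X_q(t)\le e^{-\nu\lam_q^2/C_1}X_q(t-1)+\Big(\frac{C_1}{2\nu\lam_q^2}\Big)^{1/2}\|h\|_{L^2(t-1,t)} .
\]
So there is $B$, depending on $\nu$ and the solutions, such that
\begin{equation}\label{BV}
\|w_q(t)\|_1\le B\lam_q^{-1}\qquad\text{for all }q\text{ and all large }t .
\end{equation}

Fix a large time $t$ at which $\Lambda:=\lam_{Q(t)}$ is finite and $\|P_{Q(t)}w\|_{H^2}\le\delta$. By \eqref{Qu}, $\|\nabla w\|_2\le2\nu\Lambda^2$. Choose $R\ge Q(t)$ with $\lam_R\sim\Lambda^{2+\sigma/2}$. We use \eqref{low} for $q\le Q(t)$, then \eqref{high} and \eqref{BV} for $Q(t)<q\le R$, and the bound on $\nabla w$ for $q>R$. This yields
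\begin{equation}\label{big}
\|w\|_2\lesssim\delta+B\Lambda^{\sigma-2}\lam_R^{1-\sigma}+\nu\Lambda^2\lam_R^{-1}\lesssim\delta+(B+\nu)\Lambda^{-\sigma/2}.
\end{equation}
On the other hand, interpolation gives
\begin{equation}\label{small}
\|w\|_2\le\|w\|_{H^{-2}}^{1/3}\,(2\nu\Lambda^2)^{2/3}.
\end{equation}

Fix $\Lambda_*$. At times when $\Lambda\ge\Lambda_*$ use \eqref{big}, and at the other times use \eqref{small} and \eqref{weakconv}. We find
\[
\operatorname*{ess\,lim\,sup}_{t\to\infty}\|w(t)\|_2\lesssim\delta+(B+\nu)\Lambda_*^{-\sigma/2}.
\]
Let $\delta\to0$ and $\Lambda_*\to\infty$. Since $w$ is weakly continuous, $\|w(t)\|_2$ is lower semicontinuous in $t$, so the convergence holds without an exceptional set of times.
\end{proof}

\section{The average number of modes in terms of Kolmogorov's wavenumber and the Grashof number}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm3}]
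Let $\Lambda=\lam_{Q_u}$ and $\kappa=1+\kd$. Minimality in \eqref{Qu} gives $\Lambda^2\le\max\{1,4C_0\|\nabla u\|_2/\nu\}$. Hence
\[
\av{\Lambda^4}\lesssim1+\nu^{-2}\av{\|\nabla u\|_2^2}=1+\kd^4\le\kappa^4 .
\]
For the polynomial family, H\"older's inequality gives $\av{N_{Q_u}}\lesssim\av{\Lambda^3}\lesssim\kappa^3$.

For the Fourier family, $N_{Q_u}\lesssim\Lambda^3\log(2\Lambda)$. When $\Lambda\ge\kappa$ we have $\log(2\Lambda)\lesssim(\Lambda/\kappa)\log(2\kappa)$. So in all cases
\[
N_{Q_u}\lesssim\big(\kappa^3+\Lambda^4/\kappa\big)\log(2\kappa),
\]
and averaging finishes the proof.
\end{proof}

Now let $f$ be time independent and $G=\|f\|_{H^{-1}}/\nu^2$. By \eqref{ei}, a complete bounded solution satisfies
\[
\|u(t)\|_2\le\nu G,\qquad\nu\int_t^{t+T}\|\nabla u\|_2^2\,d\tau\le\nu^2G^2+T\nu^3G^2 .
\]
For averages over intervals of length $T\ge1/\nu$ it follows that $\kd^4\le2G^2$. Consequently, uniformly over all trajectories on the weak global attractor,
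\[
\av{N_{Q_u}}\lesssim(1+G)^{3/2}\log(2+G).
\]
The logarithm is absent for the polynomial family.

\section{The case of a time-independent force}\label{sec:steady}

Choose a sequence $(e_i,c_i)$, $i\ge1$, that is dense in $\{e\in H:\|e\|_2\le1\}\times\R$ and satisfies $|c_i|\le i$. Set
\[
F(u):=\sum_{i\ge1}2^{-i}\,|(u,e_i)-c_i|^{\alpha_i},\qquad\alpha_i:=2-\frac1{i+1}.
\]
The series converges uniformly on bounded sets. Hence $F$ is convex and weakly continuous on bounded sets. The exponents are distinct, so the signal $F(u(t))$ records which of the hyperplanes $(u,e_i)=c_i$ the trajectory crosses, and when.

\begin{Lemma}\label{l:F}
Let $u,v\in C^2(I;H)$, where $I$ is an open interval, and suppose that $F(u(t))=F(v(t))$ on $I$. Then $u(t_0)=v(t_0)$ at every $t_0\in I$ with $u'(t_0)\ne0$.
\end{Lemma}

\begin{proof}
Suppose that $u'(t_0)\ne0$ and $u(t_0)\ne v(t_0)$. Choose $e$ with $\|e\|_2<1$ that is orthogonal to neither $u'(t_0)$ nor $u(t_0)-v(t_0)$. Take $(e_i,c_i)$ close enough to $\big(e,(u(t_0),e)\big)$. By the intermediate value theorem there is $t_*$ near $t_0$ with
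\begin{equation}\label{cross}
(u(t_*),e_i)=c_i,\qquad(u'(t_*),e_i)\ne0,\qquad(v(t_*),e_i)\ne c_i .
\end{equation}

Write $y_j(t)=(u(t),e_j)-c_j$ and $D_s\phi=\phi(t_*+s)+\phi(t_*-s)-2\phi(t_*)$. Near $t_*$ the $C^2$ norm of $y_j$ is $O(j)$. So the derivative of $|y_j|^{\alpha_j}$ is H\"older continuous of order $\alpha_j-1$, with constant $O(j^2)$. The terms with $j>i$ therefore contribute $O(|s|^{\alpha_{i+1}})$ to $D_sF(u)$ as $s\to0$.

Now let $j\le i$. If $y_j(t_*)\ne0$, then $D_s|y_j|^{\alpha_j}=O(s^2)$. If $y_j(t_*)=0$, then
\[
D_s|y_j|^{\alpha_j}=2|y_j'(t_*)|^{\alpha_j}|s|^{\alpha_j}+O(|s|^{\alpha_j+1}).
\]
Altogether,
\[
D_sF(u)=\sum_{\substack{j\le i\\ y_j(t_*)=0}}2^{1-j}\,|y_j'(t_*)|^{\alpha_j}\,|s|^{\alpha_j}+O(|s|^{\alpha_{i+1}}).
\]
The same expansion holds for $v$. Since $\alpha_1<\dots<\alpha_i<\alpha_{i+1}$, the coefficients of the two expansions must agree. But by \eqref{cross} the coefficient of $|s|^{\alpha_i}$ is positive for $u$ and zero for $v$, a contradiction.
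\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
(i) By (L1), both solutions are smooth in time, with values in $H\cap H^2$, on an open dense subset of the interval. Let $t$ belong to this subset. If $u'(t)\ne0$ or $v'(t)\ne0$, then $u(t)=v(t)$ by Lemma~\ref{l:F}.

Otherwise $u(t)$ and $v(t)$ are steady states for the force $f$. The energy identity bounds the $L^2$ norms of their gradients by $\|f\|_{H^{-1}}/\nu\le\nu G$. So their indices \eqref{Qu} are at most $Q$. Theorem~\ref{thm2}, applied to these two constant solutions, again gives $u(t)=v(t)$. By weak continuity, $u=v$ on the whole interval.

(ii) Let $t_j\to\infty$. By (L2), along a subsequence $u(\cdot+t_j)$ and $v(\cdot+t_j)$ converge weakly to complete bounded Leray-Hopf solutions $\bar u$ and $\bar v$. Both $P_Q$ and $F$ are weakly continuous on bounded sets, so $P_Q\bar u=P_Q\bar v$ and $F(\bar u)=F(\bar v)$ on $\R$. Part (i) gives $\bar u=\bar v$.

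Since the sequence $t_j$ was arbitrary, $w=u-v$ tends to zero weakly in $L^2$, and hence strongly in $H^{-1}$. The last assertion follows from $\|w\|_2^2\le\|w\|_{H^{-1}}\|\nabla w\|_2$ and \eqref{apriori}.
\end{proof}

\section{Optimality of the exponent}\label{sec:opt}

For a large integer $N$, let $S_N$ be the set of $k\in\Z^3$ such that
\[
k_1,k_2>0,\qquad\tfrac12N\le\alpha:=\sqrt{k_1^2+k_2^2}\le\tfrac23N,\qquad0\le k_3\le\tfrac1{10}N .
\]
Then $|S_N|\gtrsim N^3$. Let $\mathbf e_3=(0,0,1)$. The lines $\pm(k+N\Z\mathbf e_3)$, $k\in S_N$, are pairwise disjoint. Each of them carries a neutral mode of a Kolmogorov flow.

\begin{Lemma}\label{l:MS}
Let $k\in S_N$ and $\mathbf e=(k_1,k_2,0)/\alpha$. There is $0<a\lesssim\nu N$ such that, for $z=a\sin(Nx_3)\,\mathbf e$, the equation
\begin{equation}\label{lin}
-\nu\Delta w+\PP(z\cdot\nabla w+w\cdot\nabla z)=0
\end{equation}
has a smooth, complex, divergence-free solution $w\ne0$ with spectrum in $k+N\Z\mathbf e_3$.
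\end{Lemma}

\begin{proof}
Let $y=\mathbf e\cdot x$. We look for
\[
w=-\partial_3\psi\,\mathbf e+\partial_y\psi\,\mathbf e_3,\qquad\psi=\sum_{m\in\Z}\psi_me^{i(k\cdot x+mNx_3)} .
\]
Taking the curl shows that \eqref{lin} is equivalent to
\[
\nu\Delta^2\psi=a\sin(Nx_3)\,\partial_y(\Delta+N^2)\psi .
\]
Put $\kappa_m=|k+mN\mathbf e_3|$ and
\[
d_m=(\kappa_m^2-N^2)\psi_m,\qquad b_m=\frac{\kappa_m^4}{\kappa_m^2-N^2},\qquad A=\frac{a\alpha}{2\nu}.
\]
The equation becomes
\begin{equation}\label{rec}
b_md_m=A(d_{m+1}-d_{m-1}),\qquad m\in\Z .
\end{equation}
The definition of $S_N$ gives $\kappa_0^2<N^2/2$, and $\kappa_m^2\ge1.06N^2$ for $m\ne0$. Hence $0<-b_0\le N^2/2$, while $b_m\ge4N^2$ for $m\ne0$. Moreover $b_1,b_2\lesssim N^2$, and $b_m\to\infty$ as $|m|\to\infty$.

For $A\ge0$ and $m\ge1$, define $r_{\pm m}(A)\ge0$ by the continued fractions
\[
r_{\pm m}=\frac{A}{b_{\pm m}+A\,r_{\pm(m+1)}} .
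\]
The map $r\mapsto A/(b_{\pm m}+Ar)$ on $[0,\infty)$ has Lipschitz constant $A^2/b_{\pm m}^2$. So the fractions converge locally uniformly in $A$, their values are continuous in $A$, and $r_{\pm m}\le A/b_{\pm m}$. Set
\[
d_0=1,\qquad d_m=-r_md_{m-1},\qquad d_{-m}=r_{-m}d_{-m+1}\qquad(m\ge1).
\]
This sequence decays faster than any exponential and solves \eqref{rec} for $m\ne0$. The equation for $m=0$ reads
\[
A(r_1+r_{-1})=-b_0 .
\]
The left side vanishes at $A=0$. At $A=\sqrt{b_1b_2}$ it is at least
\[
\frac{A^2}{b_1+A^2/b_2}=\frac{b_2}2\ge2N^2>-b_0 .
\]
So there is a root with $0<A\lesssim N^2$, and then $a=2\nu A/\alpha\lesssim\nu N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
The flows of Lemma~\ref{l:MS} satisfy $\|\nabla z\|_2\le C_3\nu N^2$ with an absolute constant $C_3$. Take $N=\lfloor(G/2C_3)^{1/2}\rfloor$. If $G_0$ is large and $c$ is small, then $|K|<|S_N|$. So there is $k\in S_N$ for which both lines $\pm(k+N\Z\mathbf e_3)$ miss $K$.

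Let $z$ and $w$ be given by Lemma~\ref{l:MS}. For $\eta>0$ and $\theta\in[0,\pi]$ put $w_\theta=\eta\operatorname{Re}(e^{i\theta}w)$. This is a nonzero real solution of \eqref{lin} whose Fourier coefficients vanish on $K$. Since $z\cdot\nabla z=0$, both $z+w_\theta$ and $z-w_\theta$ are steady solutions of \eqref{nse} with the smooth force
\[
f=-\nu\Delta z+\PP(w_\theta\cdot\nabla w_\theta).
\]
We have $\|\nu\Delta z\|_{H^{-1}}\le\nu^2G/2$. So if $\eta$ is small, the Grashof number of $f$ is at most $G$ for every $\theta$.

Finally, $w_\pi=-w_0$. Hence the continuous function $\theta\mapsto\Phi(z+w_\theta)-\Phi(z-w_\theta)$ takes opposite values at $0$ and $\pi$, and vanishes at some $\theta$. For this $\theta$, the solutions $u=z+w_\theta$ and $v=z-w_\theta$ have all the required properties.
\end{proof}

\end{document}
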